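\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\tst{\tilde t}
\def\tg{\tilde g}
\def\tw{\widetilde W}
\def\tz{\widetilde Z}
\def\dew{\Delta_{\rm EW}}
\def\dst{\Delta_{\tilde t}}

\begin{document}

\begin{center}
{\large\bf Model-Independent Top Squark Mass Bounds and the\\
Reach of the High-Energy LHC for Natural SUSY}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Scans of several high scale models have led to the claim that a 27--33~TeV $pp$
collider would find a top squark (stop) or a gluino in every version of the
Minimal Supersymmetric Standard Model (MSSM) with electroweak fine-tuning
$\dew<30$. We replace the scans by inequalities that hold for any origin of the
soft terms. We find in closed form the smallest possible stop contribution to
$\dew$ for given $m_{\tst_1}$ and $r=m_{\tst_2}/m_{\tst_1}$. For a running top
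Yukawa coupling $f_t\ge0.80$, $\dew\le30$ implies $m_{\tst_1}\le3.4$~TeV unless
$2.41<r<2.94$. It implies $m_{\tst_1}\le2.8\ (2.0)$~TeV for every $r$ if
$A_t^2/m_{\tst_1}m_{\tst_2}\ge4\ (5.8)$. With published reach projections, these
bounds extend the coverage of the high-energy LHC from particular models to all
MSSM spectra outside an explicit window, using the stop channel alone. Coverage
extends from $\dew=30$ to $\dew=80$ for maximal mixing and to $\dew=150$ for
$r\ge4$. The window cannot be removed: we construct weak scale spectra with
$\dew<25$, $m_{\tst_1}=5$--9~TeV and $|M_3|>13$~TeV, which remain natural when the
two-loop ${\cal O}(\alpha_t\alpha_s)$ term is included. The unrestricted
discovery claim is therefore false.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A collider can test weak scale supersymmetry (SUSY) decisively only if some
superpartner that it can detect is bounded in mass from above. A widely used
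source of such bounds is the electroweak fine-tuning measure
$\dew$~\cite{ltr,rns}. Requiring $\dew\le30$ keeps the higgsinos below about
350~GeV, but their decay products are soft. The case for a more energetic hadron
collider therefore relies mainly on stops and gluinos.

For stops that decay to light higgsinos, the following projections are available.
\begin{itemize}
\item At 33~TeV (LHC33), Baer, Barger, Gainer, Serce and Tata~\cite{lhc33} find a
$5\sigma$ reach of 2.3, 2.8 and 3.2~TeV with 0.3, 1 and 3~ab$^{-1}$. With
3~ab$^{-1}$ the 95\% CL exclusion extends to 3.8~TeV, and the $5\sigma$ gluino
reach to 6~TeV.
\item At 27~TeV (LHC27) with 15~ab$^{-1}$, and with the $t\bar tZ$ background
added, the $5\sigma$ (95\% CL) reach is 3.16 (3.65)~TeV for stops and
5.5 (5.9)~TeV for gluinos~\cite{lhc27}. See Ref.~\cite{han} for other decay
patterns.
\item At the high luminosity LHC (HL-LHC), the $5\sigma$ (95\% CL) stop reach is
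1.7 (2.0)~TeV~\cite{hl}.
\end{itemize}
These numbers have been compared with the largest masses found in scans with
$\dew<30$, namely $m_{\tst_1}\lesssim3$--3.5~TeV and
$m_{\tg}\lesssim6$--9~TeV~\cite{lhc33,lhc27,upper}. Similar scan-based bounds
remain in use~\cite{pmssm26,blind}. Ref.~\cite{lhc33} scanned four models and
concluded that LHC33 would find a stop or a gluino in any natural model whose low
energy theory is the MSSM. Ref.~\cite{lhc27} reached a similar conclusion for
LHC27.

A scan cannot establish a statement about every model. In this paper we derive the
stop mass bounds analytically, with no assumption about the high scale theory. The
resulting coverage statement applies to a much larger class of spectra, and in
much of that class to larger $\dew$. We also show where the general claim fails.
We have done no event simulation and do not increase the mass reaches listed
above. They are inputs, and our improvement is in what they imply for natural
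SUSY.

The closest earlier work is by Baer, Barger and Savoy~\cite{upper}. Their Appendix
shows numerically that the $\tst_1$ contribution to $\dew$ is small along a band
of large $A_t$, and that the $\tst_2$ contribution is small when
$m_{\tst_2}/m_{\tst_1}\simeq e$. The importance of such cancellations was first
pointed out in Ref.~\cite{ltr}. We use both observations. To our knowledge, the
closed-form bounds, the coverage conditions that follow from them, and the
complete natural spectra beyond the reach of LHC33 are new.

In Sec.~\ref{sec:setup} we put the stop contributions to $\dew$ in a convenient
form. Sec.~\ref{sec:bounds} contains the mass bounds, and Sec.~\ref{sec:reach}
compares them with the collider projections. In Sec.~\ref{sec:window} we study the
spectra that can escape. We conclude in Sec.~\ref{sec:conclusions}.

\section{Stop Contributions to Electroweak Fine-Tuning}
\label{sec:setup}

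\subsection{The Measure}

We follow the definitions of Refs.~\cite{rns,lhc33}, taking real parameters, no
mixing between generations, and $\tan\beta>1$. The minimization condition is
\begin{equation}
\frac{m_Z^2}{2}=\frac{m_{H_d}^2+\Sigma_d^d-(m_{H_u}^2+\Sigma_u^u)\tan^2\beta}
{\tan^2\beta-1}-\mu^2 .
\label{eq:mz}
\end{equation}
Here $\Sigma_u^u$ and $\Sigma_d^d$ are the derivatives of the one-loop potential
with respect to $|h_u|^2$ and $|h_d|^2$ at fixed $h_uh_d+{\rm c.c.}$ A mass
eigenstate with $n_i$ real degrees of freedom (counted negative for fermions)
contributes
\begin{equation}
\Sigma_u^u(i)=\kappa\,\frac{n_i}{2}\,F(m_i^2)\,
\frac{\partial m_i^2}{\partial|h_u|^2},\qquad
F(\xi)=\xi\left(\ln\frac{\xi}{Q^2}-1\right),\qquad \kappa=\frac1{16\pi^2},
\label{eq:sigma}
\end{equation}
and similarly for $\Sigma_d^d$. The scale is $Q^2=m_1m_2$, where
$m_{1,2}\equiv m_{\tst_{1,2}}$ and $m_1<m_2$. The measure $\dew$ is the largest
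magnitude of any one term on the right of Eq.~(\ref{eq:mz}), in units of
$m_Z^2/2$. The two stops count as separate terms~\cite{upper,dew4slha}. Hence
\begin{equation}
\dew\ \ge\ \dst\equiv\max_{i=1,2}\frac{|\Sigma_u^u(\tst_i)|}{m_Z^2/2}.
\end{equation}

\subsection{The Stop Terms}

The field-dependent stop mass matrix has entries
\begin{align}
M_{LL}^2&=m_Q^2+f_t^2|h_u|^2+\left(\tfrac14g^2-\tfrac1{12}g'^2\right)
(|h_d|^2-|h_u|^2),\nonumber\\
M_{RR}^2&=m_U^2+f_t^2|h_u|^2+\tfrac13g'^2(|h_d|^2-|h_u|^2),\\
M_{LR}^2&=f_t(A_th_u-\mu h_d).\nonumber
\end{align}
We define
\begin{equation}
g_Z^2=\frac{g^2+g'^2}{8},\qquad c=f_t^2-g_Z^2,\qquad d=g_Z^2-\frac{g'^2}{3},\qquad
\sigma=\frac{M_{LL}^2-M_{RR}^2}{m_2^2-m_1^2}.
\end{equation}
Note that $c>d>0$ and $|\sigma|\le1$. Differentiating the eigenvalues gives the
known expressions~\cite{rns}
\begin{align}
\Sigma_u^u(\tst_{1,2})&=3\kappa c\,F(m_{1,2}^2)\,(1\mp z),\qquad
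z\equiv\frac1c\left[\frac{f_t^2A_t^2}{m_2^2-m_1^2}-d\sigma\right],
\label{eq:su}\\
\Sigma_d^d(\tst_{1,2})&=3\kappa\,F(m_{1,2}^2)
\left[g_Z^2\mp\left(\frac{f_t^2\mu^2}{m_2^2-m_1^2}+d\sigma\right)\right].
\label{eq:sd}
\end{align}
Next, let
\begin{equation}
r=\frac{m_2}{m_1},\qquad x=\frac{A_t^2}{m_1m_2},\qquad
p(r)=1+\ln r,\qquad q(r)=r^2|1-\ln r| .
\end{equation}
At $Q^2=m_1m_2$ we have $|F(m_1^2)|=p\,m_1^2$ and $|F(m_2^2)|=q\,m_1^2$. Therefore
\begin{equation}
\dst=30\,\frac{m_1^2}{M_0^2}\,\max\{p\,|1-z|,\ q\,(1+z)\},\qquad
z=\frac1c\left[\frac{f_t^2x}{r-1/r}-d\sigma\right]\ge-\frac dc ,
\label{eq:master}
\end{equation}
where
\begin{equation}
M_0^2=\frac{80\pi^2m_Z^2}{f_t^2-g_Z^2}.
\end{equation}
Eq.~(\ref{eq:master}) is an exact rewriting of the one-loop terms.

For numerical statements we use the reference couplings
\begin{equation}
f_t(Q)=0.80,\qquad g^2=0.40,\qquad g'^2=0.135 .
\label{eq:ref}
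\end{equation}
They give $c=0.5731$, $d=0.0219$ and $M_0=3.385$~TeV.

The normalization can be checked against a published spectrum. By
Eq.~(\ref{eq:su}), $\sum_i\Sigma_u^u(\tst_i)/F(m_i^2)=6\kappa c$ whatever the
mixing. The SOFTSUSY benchmark of Ref.~\cite{dew4slha} has $m_1=1.683$~TeV,
$m_2=3.879$~TeV, $\tan\beta=10$ and $z>1$. Its $\tst_1$ and $\tst_2$ contributions
to $\dew$ are 18.3 and 23.0. The sum rule then returns $f_t=0.83$, a value
appropriate to $Q=2.6$~TeV.

\section{Upper Bounds on the Stop Mass}
\label{sec:bounds}

\subsection{Bound at Fixed Mass Ratio}
\label{subsec:ratio}

We first minimize Eq.~(\ref{eq:master}) over the mixing. For $z>1$ both entries of
the maximum are non-decreasing in $z$, so it is enough to consider $z\le1$. There
the first entry decreases and the second does not. They are equal at
$z_*=(p-q)/(p+q)$, where their value is $2pq/(p+q)$. If $z_*<-d/c$ this point is
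not allowed, and the minimum is the larger value $(1-d/c)q$, at $z=-d/c$. In both
cases,
\begin{equation}
\boxed{\ \dew\ \ge\ 30\,\frac{m_1^2}{M_0^2}\,G_1(r),\qquad
G_1(r)=\max\left\{\frac{2pq}{p+q},\ \Big(1-\frac dc\Big)q\right\}.\ }
\label{eq:bound1}
\end{equation}

This is the best possible bound on $\dst$ in terms of the two stop masses. To see
this, fix $m_1$ and $m_2$, set $\mu=0$, and raise $A_t$ from zero while adjusting
$m_Q$ and $m_U$, so that $\sigma$ falls from 1 to 0. Then $z$ runs continuously
from $-d/c$ to $(m_2^2-m_1^2)/(4cv_u^2)$, where $v_u=\langle h_u\rangle$. It passes
through the minimizing value whenever
$m_2^2-m_1^2\ge4cv_u^2\simeq(0.26~{\rm TeV})^2$.

Two properties of $G_1$ let us control whole intervals of $r$ from their endpoints.
Write $L=\ln r$.
\begin{enumerate}
\item For $0\le L<1$, the series of $q=e^{2L}(1-L)$ is $1+L$ plus terms with
coefficients $2^{n-1}(2-n)/n!\le0$, $n\ge2$. Thus $q\le p$, $z_*\ge0$, and
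\[
\frac2{G_1}=\frac1{1+L}+\frac{e^{-2L}}{1-L}.
\]
Both terms are convex in $L$, the second because its logarithm is. On any closed
interval below $r=e$, $G_1$ therefore takes its minimum at an endpoint.
\item For $L>1$, both $p$ and $q$ increase, so $G_1$ increases.
\end{enumerate}
Since $G_1(1)=1$, $G_1(2.41)=1.019$ and $G_1(2.94)=1.022$, we obtain
\begin{equation}
\dew\le30\quad\Longrightarrow\quad m_1\le M_0\quad{\rm or}\quad 2.41<r<2.94 .
\label{eq:alt}
\end{equation}
Table~\ref{tab:ceiling} shows the bound for several values of $r$. The scale of
about 3~TeV found in scans appears here as $M_0$. The bound is lost only at $r=e$,
where $F(m_2^2)=0$.

\begin{table}[h]\centering
\begin{tabular}{lcccccccc}
\hline
$r$ & 1 & 1.5 & 2 & 2.5 & $e$ & 3 & 3.5 & 4\\
\hline
$G_1(r)$ & 1 & 1.371 & 1.423 & 0.822 & 0 & 1.247 & 2.978 & 5.945\\
$M_0/\sqrt{G_1}$ (TeV) & 3.38 & 2.89 & 2.84 & 3.73 & -- & 3.03 & 1.96 & 1.39\\
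\hline
\end{tabular}
\caption{Upper bound on $m_{\tst_1}$ for $\dew\le30$ and arbitrary mixing, with the
couplings (\ref{eq:ref}).}
\label{tab:ceiling}
\end{table}

\subsection{Bound for Large Mixing}
\label{subsec:mixing}

Large $A_t$ is the usual way to obtain $m_h\simeq125$~GeV in natural models. It
gives a bound that holds for all $r$, including $r=e$. Suppose $x\ge x_0$. Then
\begin{equation}
z\ \ge\ z_0(r)\equiv\frac1c\left[\frac{f_t^2x_0}{r-1/r}-d\right].
\end{equation}
The first entry of the maximum in Eq.~(\ref{eq:master}) is at least
\[
p\,(z_0-1)=\frac1c\left[f_t^2x_0\,\frac{1+L}{2\sinh L}-(c+d)(1+L)\right].
\]
This decreases with $r$, because $\sinh L<(1+L)\cosh L$. For $r>e$ the second
entry is at least
\[
q\,(z_0+1)=\frac{L-1}{c}\left[f_t^2x_0\,\frac{r^3}{r^2-1}+(c-d)\,r^2\right].
\]
This increases with $r$, because $r^3/(r^2-1)$ increases for $r>\sqrt3$. Now choose
any $r_0>e$, and use the first entry for $r\le r_0$ and the second for $r\ge r_0$.
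For every $r$ and every $x\ge x_0$,
\begin{equation}
\boxed{\ \dew\ \ge\ 30\,\frac{m_1^2}{M_0^2}\,G_2,\qquad
G_2=\min\{p\,(z_0-1),\ q\,(z_0+1)\}\Big|_{r=r_0}.\ }
\label{eq:bound2}
\end{equation}
For $(x_0,r_0)=(4,\,2.90)$ the two entries are 1.466 and 1.475. For $(6,\,3.00)$
they are 3.094 and 3.084. Thus $\dew\le30$ implies
\begin{equation}
m_1\le2.80~{\rm TeV}\ \ {\rm if}\ x\ge4,\qquad
m_1\le1.93~{\rm TeV}\ \ {\rm if}\ x\ge6 .
\end{equation}
Since $\mu\cot\beta$ is small in natural models, $x=6$ is essentially the usual
maximal mixing condition.

\section{Coverage at the High-Energy LHC}
\label{sec:reach}

We use a published reach $M_R$ as Refs.~\cite{lhc33,lhc27} do. A spectrum is
\emph{covered} if $m_1\le M_R$, with the lightest stops left to lower energy
searches. We thereby inherit the assumptions of those analyses: the stop decays
promptly to much lighter higgsinos, and the efficiency is close to that for
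$t\tz_1$, $t\tz_2$ and $b\tw_1$ in the ratio 1:1:2. We also identify running and
pole stop masses. A fractional difference $\epsilon$ can be included by replacing
$M_R$ with $M_R/(1+\epsilon)$.

By Eqs.~(\ref{eq:bound1}) and (\ref{eq:bound2}), a spectrum is covered whenever
\begin{equation}
\dew\ \le\ 30\,\frac{M_R^2}{M_0^2}\,\max\{G_1,G_2\}.
\label{eq:cover}
\end{equation}
Table~\ref{tab:cover} lists the resulting conditions for $\dew\le30$. Because of
the convexity and monotonicity shown above, each row can be verified from the
endpoint values alone.

\begin{table}[h]\centering\footnotesize
\begin{tabular}{lcc|lc|ccc}
\hline
search & $M_R$ & $M_0^2/M_R^2$ & covered for any $x$ & $G_1\ge$
& $x_0$ & $r_0$ & $G_2\ge$\\
\hline
HL-LHC, $5\sigma$ & 1.7 & 3.964 & $r\ge3.69$ & 4.00 & 7.1 & 3.04 & 3.98\\
LHC33, 0.3 ab$^{-1}$, $5\sigma$ & 2.3 & 2.166 & $r\ge3.31$ & 2.17 & 4.9 & 2.96 & 2.18\\
LHC33, 1 ab$^{-1}$, $5\sigma$ & 2.8 & 1.461 & $r\ge3.07$ & 1.48 & 4.0 & 2.90 & 1.465\\
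LHC27, 15 ab$^{-1}$, $5\sigma$ & 3.16 & 1.147 & $1.17\le r\le2.33$, $r\ge2.98$ & 1.151 & 3.7 & 2.88 & 1.22\\
LHC33, 3 ab$^{-1}$, $5\sigma$ & 3.2 & 1.119 & $1.13\le r\le2.35$, $r\ge2.97$ & 1.121 & 3.6 & 2.87 & 1.14\\
\hline
HL-LHC, 95\% & 2.0 & 2.864 & $r\ge3.48$ & 2.87 & 5.8 & 2.99 & 2.89\\
LHC27, 15 ab$^{-1}$, 95\% & 3.65 & 0.860 & $r\le2.48$, $r\ge2.90$ & 0.861 & 3.3 & 2.85 & 0.89\\
LHC33, 3 ab$^{-1}$, 95\% & 3.8 & 0.793 & $r\le2.51$, $r\ge2.89$ & 0.796 & 3.2 & 2.84 & 0.81\\
\hline
\end{tabular}
\caption{A spectrum with $\dew\le30$ is covered if $r$ lies in a listed range, or if
$x\ge x_0$. The reaches $M_R$ are in TeV and come from
Refs.~\cite{lhc33,lhc27,hl}.}
\label{tab:cover}
\end{table}

Several consequences follow.
\begin{enumerate}
\item The conditions involve only the stop sector. They hold for any gluino mass,
any pattern of high scale soft terms and any mediation scale.

\item A natural spectrum can evade $5\sigma$ discovery at LHC33 with 3~ab$^{-1}$
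only if
\begin{equation}
2.35<r<2.97\ \ {\rm and}\ \ x<3.6,\qquad{\rm or}\qquad
r<1.13\ \ {\rm and}\ \ x<0.04 .
\label{eq:window}
\end{equation}
The last inequality follows because $q\ge1$ for $r<1.13$. Then $m_1>3.2$~TeV
requires $z<0.119$, and so $x<(0.119c+d)(r-1/r)/f_t^2<0.04$. This second region is
of little concern. It lies within the 95\% CL reach, and unmixed stops below
4~TeV give too small a Higgs mass~\cite{bgss}.

\item Coverage often extends well beyond $\dew=30$. For $M_R=3.16$~TeV the right
side of Eq.~(\ref{eq:cover}) is $26.1\max\{G_1,G_2\}$. Provided the higgsinos
remain light, LHC27 therefore covers at $5\sigma$ all spectra with $x\ge6$ and
$\dew\le80$, and all spectra with $r\ge4$ and $\dew\le150$. The same holds for
LHC33 with 3~ab$^{-1}$.

\item Maximally mixed natural stops need no energy upgrade to be tested. All of
them lie within the exclusion reach of the HL-LHC.
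\end{enumerate}

The products $cG_1$ and $cG_2$ increase with $f_t$, the latter because
$x_0>r_0-1/r_0$ in every row. Table~\ref{tab:cover} therefore holds for all
$f_t\ge0.80$. Running and threshold effects can make $f_t$ somewhat smaller for the
heaviest stops, and Eq.~(\ref{eq:cover}) should then be re-evaluated. For example,
$f_t=0.77$ gives $M_0=3.53$~TeV, and the ranges for $M_R=3.2$~TeV become
$1.26\le r\le2.27$ and $r\ge3.00$.

\section{Natural Spectra Beyond the Reach of LHC33}
\label{sec:window}

One might hope that the other terms in Eq.~(\ref{eq:mz}), or the gluino search,
would dispose of the first region in Eq.~(\ref{eq:window}). We now show that in the
general MSSM they do not.

\subsection{An Explicit Family}
\label{subsec:family}

Take any $m_1$ between 5 and 9~TeV and any $\tan\beta$ between 4 and 10. Choose the
remaining parameters at the scale $Q$ as follows.
\begin{enumerate}
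\item Set $r=e$, take $\tst_1$ mainly right-handed, and choose $A_t$ so that $z=1$.
Here $1-\sigma<10^{-3}$, so
\begin{equation}
a\equiv\frac{A_t^2}{m_2^2-m_1^2}\simeq1-\frac{g'^2}{3f_t^2}=0.93,\qquad x\simeq2.2 .
\end{equation}
\item Set $\mu=0.25$~TeV. Fix the Higgs soft masses by Eq.~(\ref{eq:mz}) and by
$\bar m_A^2\equiv m_{H_u}^2+\Sigma_u^u+m_{H_d}^2+\Sigma_d^d+2\mu^2=(1.2~{\rm TeV})^2$.
The second minimization condition fixes $B\mu$.
\item Set the other trilinear terms to zero. Give the other sfermions, the bino and
the winos squared masses within $0.2~{\rm TeV}^2$ of $m_2^2$, keeping states that
can mix at least $0.1~{\rm TeV}^2$ apart. The left sbottom lies in this range
automatically, because its squared mass differs from $m_2^2$ by about $2m_t^2$.
\end{enumerate}

By construction,
$\Sigma_u^u(\tst_1)=\Sigma_u^u(\tst_2)=\Sigma_d^d(\tst_2)=0$. Since $F(m_2^2)=0$ and
$F'(m_2^2)=1$, the states in item 3 have $|F|<0.21~{\rm TeV}^2$.

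To bound the remaining terms, define the weight of a state as
$\omega_i=|(n_i/2)\,\partial m_i^2/\partial|h_u|^2|$. By Eq.~(\ref{eq:sigma}), it
contributes $1.523\,\omega_i|F|/{\rm TeV}^2$ in units of $m_Z^2/2$. The weights follow
from the standard mass matrices~\cite{rns}. Each of the 39 other complex sfermions
has $\omega<0.15$, the largest $D$-term coefficient being $2g_Z^2=0.134$. The
gauginos together have $\omega\simeq3g^2+g'^2$, the heavy Higgs bosons have
$\omega\le g^2/2+2g_Z^2$, and the top quark has $\omega=6f_t^2$. For the light states
$|F|$ grows with $Q$, so we evaluate it at the largest value,
$Q^2=220~{\rm TeV}^2$. The results are in Table~\ref{tab:family}.

\begin{table}[h]\centering
\begin{tabular}{lccc}
\hline
states & total $\omega$ & $|F|$ (TeV$^2$) & $\sum|\Sigma_u^u|/(m_Z^2/2)$\\
\hline
other sfermions & 5.9 & 0.21 & 1.9\\
bino, winos & 1.5 & 0.21 & 0.5\\
heavy Higgs bosons & 0.34 & 10.1 & 5.3\\
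top quark & 3.9 & 0.21 & 1.3\\
$W$, $Z$, $h$ & 1.3 & 0.1 & 0.2\\
higgsinos & 0.1 & 0.6 & 0.1\\
\hline
sum & & & 9.3\\
\hline
\end{tabular}
\caption{Upper bounds on the non-stop one-loop terms, valid over the whole family.
The heavy Higgs entry allows squared masses up to $1.71~{\rm TeV}^2$.}
\label{tab:family}
\end{table}

Since $\tan^2\beta/(\tan^2\beta-1)\le16/15$, all the $\Sigma_u^u$ terms together
contribute less than 10 units to Eq.~(\ref{eq:mz}).

In $\Sigma_d^d$, the lighter stop gives $2\kappa g'^2m_1^2$, which is less than 34
units. The heavy Higgs weight is now at most $g^2/2+8g_Z^2$ and gives less than 12
units. The other states give less than 4. After division by $\tan^2\beta-1\ge15$,
the total is less than 3.4. These estimates also show that the tree-level
$m_A^2=\bar m_A^2-\Sigma_u^u-\Sigma_d^d$ is below $1.7~{\rm TeV}^2$, as assumed in
Table~\ref{tab:family}.

It remains to check the tree-level terms. The $\mu^2$ term is 15.0. From
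Eq.~(\ref{eq:mz}),
\[
m_{H_d}^2+\Sigma_d^d=\bar m_A^2\sin^2\beta-\mu^2-\tfrac12m_Z^2\cos2\beta .
\]
This combination contributes between 3.3 units (at $\tan\beta=10$) and 20.8 units
(at $\tan\beta=4$). The $m_{H_d}^2$ term is therefore below $20.8+3.4=24.2$. All the
terms must sum to 1, so the magnitude of the $m_{H_u}^2$ term is below
$(1+15.1-3.3)+10=22.8$. Hence
\begin{equation}
\dew<25\qquad\text{throughout the family, with}\quad
5~{\rm TeV}\le m_{\tst_1}\le9~{\rm TeV}.
\label{eq:counter}
\end{equation}
The gluino mass has not entered. It can be put beyond the reach of LHC33, which
disproves the general discovery claim for the one-loop measure of
Ref.~\cite{lhc33}.

\subsection{The Gluino at Two Loops}
\label{subsec:twoloop}

Refs.~\cite{upper,dew4slha} add the ${\cal O}(\alpha_t\alpha_s)$ tadpole of Dedes and
Slavich~\cite{ds} to $\dew$. With this term, the weak scale scan of
Ref.~\cite{upper} found $m_{\tg}<7$~TeV. We show that in our family the term
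vanishes for a much heavier gluino. For this we need its limit $m_t\ll m_1$.

Let $u=m_1^2$, $w=m_2^2$, $t=m_t^2$, $\gamma=M_3^2$, $\ell_\xi=\ln(\xi/Q^2)$ and
$F_\xi=F(\xi)$. With electroweak gauge couplings neglected, the two-loop potential
is~\cite{dsz,martin}
\begin{align}
\frac{V^{(2)}}{4\kappa^2g_3^2}={}&2F_t^2-4tI(t,t,0)
+\sum_{\xi=u,w}\left[2\xi I(\xi,\xi,0)+F_\xi^2+2{\cal L}(\xi,\gamma,t)\right]\nonumber\\
&-\tfrac12s^2(F_u-F_w)^2-4m_tM_3\,s\,[I(u,\gamma,t)-I(w,\gamma,t)] .
\label{eq:v2}
\end{align}
Here $s=2M_{LR}^2/(u-w)$ and
${\cal L}=F_\gamma F_t-F_\xi F_\gamma-F_\xi F_t-(\xi-\gamma-t)I(\xi,\gamma,t)$. The
two-loop vacuum integral $I$ satisfies~\cite{martin}
\begin{align}
K_\xi\equiv I(\xi,\gamma,0)={}&(\xi-\gamma)\left[{\rm Li}_2(1-\xi/\gamma)
+\tfrac12\ell_\gamma^2\right]-\xi\ell_\xi\ell_\gamma\nonumber\\
&+2\xi\ell_\xi+2\gamma\ell_\gamma-\tfrac52(\xi+\gamma),\\
I(\xi,\gamma,t)={}&K_\xi+\frac{t}{(\xi-\gamma)^2}\Big[-(\xi+\gamma)K_\xi-2F_\xi F_\gamma
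+(3\xi-\gamma)F_\xi+(3\gamma-\xi)F_\gamma\nonumber\\
&-(\xi+\gamma)^2+(\xi-\gamma)(F_\gamma-F_\xi)\ell_t\Big]+{\cal O}(t^2\ln t).
\end{align}
It follows that $2\xi I(\xi,\xi,0)+F_\xi^2=-\xi^2(\ell_\xi-3)^2$ and
\[
K'_\xi\equiv\partial_\xi K_\xi={\rm Li}_2(1-\xi/\gamma)+\tfrac12\ell_\gamma^2
-\ell_\xi\ell_\gamma+\ell_\xi-\tfrac12 .
\]
The $t\ell_t$ terms cancel in ${\cal L}$. At $t=0$, the summand in
Eq.~(\ref{eq:v2}) has the following derivatives with respect to $\xi$ and $t$:
\begin{align}
P_\xi&=-2\xi(\ell_\xi-2)^2-4(\xi-\gamma)K'_\xi-2\gamma(2\ell_\gamma-3),\nonumber\\
R_\xi&=4\xi K'_\xi+4\gamma\ell_\gamma-2\xi-6\gamma .
\end{align}
In computing $\Sigma_u^u$ we have $\partial u/\partial t=1-a$,
$\partial w/\partial t=1+a$, $\partial s^2/\partial t=4a/(w-u)$ and
$\partial(m_ts)/\partial t=2A_t/(u-w)$. The two-loop term is thus
$4\kappa^2g_3^2f_t^2S$, with
\begin{align}
S={}&\sum_{\xi=u,w}\left\{4\gamma K'_\xi-2\xi\left[(\ell_\xi-2)^2+1\right]\right\}
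+a\left[P_w-P_u-\frac{2(F_w-F_u)^2}{w-u}\right]\nonumber\\
&-8M_3A_t\,\frac{K_w-K_u}{w-u}.
\label{eq:S}
\end{align}
The corresponding term in $\Sigma_d^d$ is proportional to $\mu^2$ and is negligible.

As a check, differentiate the two-loop term with respect to $\ln Q^2$ and add the
${\cal O}(g_3^2)$ running of $f_t$, $A_t$, $u$ and $w$ in the one-loop terms. The sum
is $-16\kappa^2g_3^2f_t^2(u+w+A_t^2+2M_3^2-2M_3A_t)$. This cancels the corresponding
two-loop running of $m_{H_u}^2$~\cite{mv}, as it must.\footnote{A rough evaluation of
Eq.~(\ref{eq:S}) at the benchmark of Ref.~\cite{dew4slha}, with pole stop masses,
gives about 4 units. The values tabulated there are 7--10, depending on the
spectrum generator. We have not traced the difference. Nothing outside this
subsection uses Eq.~(\ref{eq:S}).}

For our family, in units with $u=1$, we have $w=e^2$ and $Q^2=e$. We take
$M_3A_t<0$. Using ${\rm Li}_2(1-e^{-n})=0.77751,\ 1.21390,\ 1.44131$ for $n=1,2,3$,
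we find
\begin{center}\small
\begin{tabular}{cccccc}
\hline
$\gamma$ & $K_u$ & $K_w$ & $K'_u$ & $K'_w$ & $S$\\
\hline
$e^2$ & $-18.145$ & $-14.778$ & 1.2139 & 0 & $-13.7-29.1a+29.0\sqrt a$\\
$e^3$ & $-38.051$ & $-23.609$ & 3.9413 & 1.2775 & $369.7-234.0a+204.9\sqrt a$\\
\hline
\end{tabular}
\end{center}
For every $0\le a\le1$, $S$ is negative in the first row and positive in the
second. At $a=0.93$ the values are $-13$ and $350$, far larger than the neglected
terms, which are suppressed by $m_t^2/m_1^2<10^{-3}$. By continuity the two-loop
term vanishes for some
\begin{equation}
m_2<|M_3|<\sqrt e\,m_2 .
\end{equation}
With this choice Eq.~(\ref{eq:counter}) is unchanged. The gluino mass parameter
exceeds 13~TeV for $m_1=5$~TeV, and 24~TeV for $m_1=9$~TeV. We have not included
other two-loop terms.

\subsection{Status of These Spectra}

The Higgs mass does not appear to rule out the family, although here we have only
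an estimate. Take $Q=10$~TeV, so that $m_1\simeq6$~TeV. Keeping the leading stop
threshold~\cite{bgss}, evaluated at $m_Q/m_U=e$, the coefficient of $|H|^4$ is
\[
\lambda(Q)\simeq g_Z^2\cos^22\beta+3\kappa y_t^4\,x\left(0.851-0.680\,\frac{x}{12}\right).
\]
With the Standard Model coupling $y_t(Q)\simeq0.78$, this rises from 0.063 to 0.075
as $\tan\beta$ goes from 4 to 10. The measured Higgs mass corresponds to
$\lambda(Q)\simeq0.07$~\cite{buttazzo}, which lies in this range. Also,
$A_t^2<m_Q^2$, well inside the customary limit $A_t^2<3(m_Q^2+m_U^2)$ from color
breaking minima.

These spectra lie outside the weak scale scans mentioned above. That of
Ref.~\cite{upper} had $M_3\le10$~TeV. Those of Ref.~\cite{pmssm26} had either
$|A_t|\le7$~TeV or $m_Q\le10$~TeV. We do not claim that the family arises in the
high scale models of Refs.~\cite{lhc33,lhc27}, and it does not contradict their
results for those models. Nor do we advocate it as plausible. It exists because
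$\dew$ compares different terms with one another and ignores cancellations inside a
single term.

\subsection{Bounds That Hold Inside the Window}

The stop mass is still finite inside the window, because $\Sigma_d^d(\tst_1)$ does
not vanish there. Let $\dew\le30$, so that $\mu^2\le15m_Z^2$ and
$|\Sigma_d^d(\tst_1)|\le15m_Z^2(\tan^2\beta-1)$. Using $\sigma\le1$ in
Eq.~(\ref{eq:sd}) gives
\[
|\Sigma_d^d(\tst_1)|\ \ge\ \kappa\,p\left[g'^2m_1^2-\frac{3f_t^2\mu^2}{r^2-1}\right],
\]
and hence
\[
m_1^2\le\frac{15m_Z^2}{\kappa g'^2}
\left[\frac{\tan^2\beta-1}{p}+\frac{3\kappa f_t^2}{r^2-1}\right].
\]
The prefactor is $146~{\rm TeV}^2$. By Eq.~(\ref{eq:alt}), either $m_1\le M_0$, or
$r>2.41$ and $p>1.879$. In both cases,
\begin{equation}
m_{\tst_1}<8.9~{\rm TeV}\times\tan\beta .
\end{equation}

A more useful bound follows if the tolerance of one part in 30 is also applied to
the cancellation inside $F(m_2^2)$. This means requiring $|1-\ln r|\ge1/30$, which
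is an addition to the definition of $\dew$. By Sec.~\ref{subsec:ratio}, $G_1$ is then
at least the smallest of $G_1(1)=1$, $G_1(e^{29/30})=0.412$ and
$G_1(e^{31/30})=0.466$. Therefore
\begin{equation}
m_{\tst_1}\le5.3~{\rm TeV}
\end{equation}
for all mixings and all $\tan\beta$. This is beyond LHC33. It is comparable to the
5.5~TeV discovery reach of a 100~TeV collider with 3~ab$^{-1}$~\cite{cohen}, although
that projection assumes $\tst_1\to t\tz_1$ only.

\section{Summary and Concluding Remarks}
\label{sec:conclusions}

We have replaced scan-based upper limits on the stop mass by the inequalities
(\ref{eq:bound1}) and (\ref{eq:bound2}). They follow directly from the one-loop
definition of $\dew$, and the first gives the exact minimum of the stop
contribution for given stop masses.

Combined with existing projections, they show that for $f_t\ge0.80$ the stop search
at LHC33 with 3~ab$^{-1}$ covers every MSSM spectrum with $\dew\le30$ outside the
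regions (\ref{eq:window}). Table~\ref{tab:cover} gives the corresponding conditions
for LHC27 and the HL-LHC. No assumption about high scale physics or the gluino is
needed. For maximal mixing, or for $m_{\tst_2}\ge4m_{\tst_1}$, the high-energy LHC
probes fine-tuning of 1.3\% or 0.7\% respectively, compared with the 3\% considered
previously.

Near $m_{\tst_2}/m_{\tst_1}=e$ and at moderate mixing, there are spectra with
$\dew<25$ whose colored superpartners all lie beyond LHC33. Null stop and gluino
searches at a high-energy LHC would thus exclude natural SUSY outside this window
in a model-independent way. Excluding the window itself needs a high scale model, a
stricter measure of fine-tuning together with a more energetic collider, or a
search for other states such as the light higgsinos.

\end{document}
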